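\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Blow-spherical classification of surfaces]
{Classification of complex analytic surfaces under blow-spherical equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify germs of complex analytic surfaces, with arbitrary singularities and in any codimension, up to orientation-preserving blow-spherical homeomorphism. For normal surfaces no hypothesis on the orientation is needed. The complete invariant is the monodromy of a generic hyperplane section, together with its covering map to the projectivized tangent cone. It is a finite combinatorial object. As applications, the Milnor fibration of a generic linear form is a blow-spherical invariant of a normal surface, homeomorphic oriented links of rational singularities give equivalent germs, and each link is realized by only finitely many blow-spherical types of normal surfaces.
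\end{abstract}

\maketitle

\section{Introduction}

Blow-spherical equivalence was introduced by L. Birbrair, A. Fernandes and V. Grandjean \cite{BFG} and, in the form used here, by J. E. Sampaio \cite{S}. Two germs are equivalent when a homeomorphism between them extends to their sets of tangent directions. In \cite{S} it is proved that this equivalence detects the smoothness of complex analytic sets, and complex curves are classified: the complete invariant is the list of the multiplicities of the branches, grouped by tangent line. Algebraic curves are treated in \cite{SS}.

The motivation of \cite{S} is Zariski's problem on the topological invariance of the multiplicity \cite{Z}, to which counterexamples were recently announced \cite{OAI}. The first question below is asked in \cite{S}, and the second one contains it.
\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A1.} Is the multiplicity a blow-spherical invariant?
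\item[]{\bf Question C.} What is a complete blow-spherical invariant of a complex analytic germ?
\end{enumerate}

Question A1 has a positive answer in dimension two, by J. Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{BFS}. In dimension three, neither the multiplicity \cite{BFSV} nor the topology of the projectivized tangent cone \cite{FJS} is invariant. Thus surfaces are the last case in which the projective geometry of the tangent cone can be recovered. To my knowledge, Question C had been answered only for curves.

For the metric equivalences more is known. Birbrair, W. Neumann and A. Pichon \cite{BNP} classified normal surfaces for the inner metric, and Y. Cherik \cite{Ch} treated non-isolated singularities. Neumann and Pichon \cite{NP} showed that the outer Lipschitz geometry of a normal surface determines the resolution graph of its generic hyperplane sections. These results use rates of contraction, which a blow-spherical homeomorphism does not preserve.

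In this paper we answer Question C for surfaces. Let $X$ be a surface, let $C$ be its projectivized tangent cone, and let $\ell$ be a generic linear form. The curve $X\cap\{\ell=t\}$, rescaled by $1/t$, converges to an affine part of $C$. Away from finitely many points it is a covering of $C$, and there the monodromy around $t=0$ is a deck transformation. We call this structure the \emph{tangent monodromy} of $X$ (Definition \ref{def:main}).

\begin{theorem*}
Two reduced complex analytic germs of pure dimension two are equivalent by an orientation-preserving blow-spherical homeomorphism if and only if their tangent monodromies are isomorphic. For normal surfaces the words ``orientation-preserving'' may be omitted.
\end{theorem*}

The germs may be reducible and may have non-isolated singularities, and the homeomorphism need not be subanalytic. Our model of the monodromy is A'Campo's \cite{A}, and its division into two parts is a version of the thick-thin decompositions of \cite{BNP,BFG}. The main point is that the map induced on tangent directions can be deformed until it commutes with the circle action and preserves the argument of $\ell$, up to conjugation.

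We do not settle the ambient form of Question A1 for hypersurfaces in $\C^n$. It holds for $n\leq4$ by \cite{S,S4} and remains open for $n\geq5$.

In Section \ref{sec:prel} we collect the facts from low-dimensional topology that we use. In Section \ref{sec:tm} we construct the tangent monodromy and give its finite form. Section \ref{sec:inv} proves its invariance. Section \ref{sec:class} contains the classification and its applications.

\section{Preliminaries}\label{sec:prel}

A \emph{surface} is a reduced complex analytic germ $(X,0)\subset(\C^n,0)$ of pure dimension two. Its \emph{strict transform} $X'$ is the closure in $\Sp^{2n-1}\times[0,\infty)$ of the set of pairs $(x/\|x\|,\|x\|)$, with $x\in X\setminus\{0\}$. The boundary of $X'$ is the link $L=L_X$ of the tangent cone. We write $C=C_X\subset\PP^{n-1}$ for the reduced projectivized tangent cone, and $\eta:L\to C$ for the Hopf bundle.

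Let $\Gamma\subset X$ be the curve, possibly empty, along which $X$ has more than one local branch. The normalization of $X$ is smooth outside the preimage of $0$. Hence $\Gamma\setminus\{0\}$ is exactly the set where $X\setminus\{0\}$ is not a topological manifold.

\begin{definition}
A {\bf blow-spherical homeomorphism} $(X,0)\to(Y,0)$ is a homeomorphism that extends to a homeomorphism $\Phi$ between neighborhoods of $L_X$ in $X'$ and of $L_Y$ in $Y'$. It is {\bf oriented} if it preserves the complex orientation at the manifold points.
\end{definition}

A \emph{punctured surface} is a compact orientable real surface with finitely many interior points removed, each of whose components has non-empty boundary.

\begin{lemma}[Nielsen, Baer, Epstein; see \cite{E,FM} and {\cite[\S1.4]{W2}}]\label{nielsen}
Let $F$ and $G$ be punctured surfaces.
\begin{itemize}
\item[a)] A proper map $F\to G$ that is a homotopy equivalence and restricts to a homeomorphism $\partial F\to\partial G$ is properly homotopic, rel $\partial F$, to a homeomorphism.
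\item[b)] Two homeomorphisms $F\to G$ that are properly homotopic rel $\partial F$ are isotopic rel $\partial F$.
\end{itemize}
\end{lemma}

We use two more facts about surfaces \cite{FM,MM}. First, consider a product of non-zero powers of Dehn twists along disjoint, pairwise non-isotopic curves, none of which bounds a disc with at most one puncture. Its isotopy class rel boundary determines the curves, up to isotopy, and the exponents. Second, on a surface whose components have negative Euler characteristic, isotopic periodic maps are conjugate by a homeomorphism isotopic to the identity.

\begin{lemma}[Waldhausen {\cite[Theorem 7.1]{W2}, \cite[Satz 10.1]{W1}}]\label{wald}
\
\begin{itemize}
\item[a)] Let $B$ be a compact connected orientable surface with $\partial B\neq\emptyset$. A homeomorphism of $B\times\Sp^1$ that is homotopic to the identity rel boundary is isotopic to it rel boundary.
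\item[b)] A homeomorphism between oriented circle bundles of non-zero Euler number over closed orientable surfaces of positive genus is isotopic to a fiber-preserving one.
\end{itemize}
\end{lemma}

\begin{lemma}\label{torus}
Let $W_1,W_2$ be the mapping tori of homeomorphisms $\mu_1,\mu_2$ of punctured surfaces $F_1,F_2$, with projections $\theta_i:W_i\to\Sp^1$ and suspension flows $\Psi^i$. Let $k:W_1\to W_2$ be a proper map and a homotopy equivalence. Assume that $k$ restricts to a homeomorphism of the boundaries commuting with the flows, and that $\theta_2k=e^{2\pi i\delta}\theta_1$ for a bounded continuous real function $\delta$ that vanishes on $\partial W_1$.

Put $k_1(w)=\Psi^2_{-\delta(w)}(k(w))$. Then $k_1|_{F_1}$ is properly homotopic rel boundary to a homeomorphism $g:F_1\to F_2$, and $g\mu_1$ is isotopic to $\mu_2g$ rel boundary.
\end{lemma}
\begin{proof}
The map $k_1$ is proper, it is a homotopy equivalence, and $\theta_2k_1=\theta_1$. Lifting it to the infinite cyclic covers $F_i\times\R$, we see that $k_1|_{F_1}$ is a homotopy equivalence. The maps $\Psi^2_{-s}k_1\Psi^1_s|_{F_1}$, $0\leq s\leq1$, form a proper homotopy rel boundary from $k_1$ to $\mu_2^{-1}k_1\mu_1$. Now apply Lemma \ref{nielsen}.
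\end{proof}

\section{The tangent monodromy}\label{sec:tm}

\subsection{Construction}\label{sub:con}

Let $\pi:Z\to X$ be a resolution of the normalization of $X$ on which the maximal ideal becomes invertible. Put $E=\pi^{-1}(0)=\bigcup E_v$, and let $D$ be the closure of $\pi^{-1}(\Gamma\setminus\{0\})$. We assume that $E\cup D$ has simple normal crossings. Let $m_v$ be the order of the maximal ideal along $E_v$. The coordinates of $\pi$ define a holomorphic map $p:Z\to\PP^{n-1}$, and $p(E)=C$. We call $E_v$ \emph{horizontal} if $p$ is not constant on it, and \emph{contracted} otherwise.

Choose a finite set $S_0\subset C$ containing the singular points of $C$, the images of the contracted components and of the singular points of $E\cup D$, and the critical values of $p$ on the horizontal components. Blow up each point over $S_0$ of each horizontal component. After this, the horizontal components are disjoint from each other and from $D$, and their points over $S_0$ are nodes of $E$.

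Choose a linear form $\ell$ whose hyperplane meets $C$ transversally in a set $A$ disjoint from $S_0$, and put $\theta=\ell/|\ell|$. The map $(\eta,\theta)$ identifies $\eta^{-1}(C\setminus A)$ with $(C\setminus A)\times\Sp^1$. For $P\in S_0\cup A$, let $\Delta_P\subset C$ be the union of small discs $|\tau|\leq1$, one on each branch of $C$ at $P$, where $\tau$ is a uniformizing parameter. Put $T_P=\eta^{-1}(\Delta_P)$ and $\sigma_P=\eta^{-1}(P)$.

We now pass to polar coordinates along $E$, as in \cite{A}. Where $E=\{x=0\}$ we use $(x/|x|,|x|,y)$. At a node $E=\{xy=0\}$ we use $(x/|x|,y/|y|,s,r)$, with $|x|=sr$ and $|y|=(1-s)r$. The result is a topological manifold $Z^+$ whose boundary $M$ is the link of the normalization. It consists of one circle bundle $M_v$ for each $E_v$ and one \emph{node collar} $\Sp^1\times\Sp^1\times[0,1]$ for each node.

Locally $\pi=x^ay^bG$, where $G$ is a non-vanishing holomorphic vector and $b=0$ away from the nodes. Hence $\pi$ extends to a proper surjection $Z^+\to X'$, whose restriction to the boundary is
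$$
c:M\to L,\qquad c=\Big(\frac{x}{|x|}\Big)^a\Big(\frac{y}{|y|}\Big)^b\frac{G}{\|G\|}.
$$
Over $\eta^{-1}(C\setminus S_0)$ the map $c$ is a finite covering. Let $\Psi$ be the flow on $M$ that rotates the circles of $M_v$ at the speed of $1/m_v$ turns per unit time, and that rotates $x$ and $y$ at the speeds $(1-s)/a$ and $s/b$ on a node collar. Then $c\circ\Psi_t=e^{2\pi it}c$. Define
$$
F=\{w\in M;\ \eta c(w)\notin\textstyle\bigcup_{P\in A}{\rm int}\,\Delta_P,\ \theta c(w)=1\},
$$
$$
\mu=\Psi_1|_F,\qquad u=\eta c|_F .
$$
The pair $(F,\mu)$ is A'Campo's model for the Milnor fiber and the monodromy of $\ell$ on the normalization of $X$, and $u\mu=u$.

The closure of $D\setminus E$ meets $M$ in a union $K$ of orbits. Two points of $K$ are \emph{equivalent} if they define the same ray on the same branch of $\Gamma$. This relation $\sim$ is invariant under $\Psi$. The points of $F\cap K$ are the \emph{marked points} of $F$.

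For $P\in S_0$, put $F_P=u^{-1}(\Delta_P)$ and $W_P=c^{-1}(T_P)$, so that $W_P$ is the mapping torus of $\mu|_{F_P}$. Each connected component of $E$ contains a horizontal curve. Hence each component of $F_P$ has non-empty boundary.

We call $P\in S_0$ \emph{ordinary} if $C$ has one branch at $P$ and every component of $F_P$ is a disc without marked points whose boundary maps homeomorphically onto $\partial\Delta_P$. The other points of $S_0$ are \emph{special}, and we denote their set by $S$. For an ordinary $P$, we replace $u|_{F_P}$ by a covering of $\Delta_P$ with the same boundary values, and $\mu|_{F_P}$ by the deck transformation with the same boundary values. By the Alexander trick, this changes $\mu$ by an isotopy. We change $c$ and $\Psi$ accordingly. Finally, put
$$
\Sigma=\eta^{-1}(S),\qquad C^\circ=C\setminus\textstyle\bigcup_{P\in S\cup A}{\rm int}\,\Delta_P,\qquad F^\circ=u^{-1}(C^\circ).
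$$

\begin{definition}\label{def:main}
The {\bf tangent monodromy} of $X$ consists of the curve $C$ with the sets $S$ and $A$, the surface $F$ with its marked points and their relation $\sim$, the covering $u:F^\circ\to C^\circ$, and the map $\mu$.

An {\bf isomorphism} with the tangent monodromy of $Y$ consists of a locally constant sign $\e:C\to\{\pm1\}$ and homeomorphisms $h:C\to C_Y$ and $g:F\to F_Y$ such that:
\begin{itemize}
\item[a)] $h$ takes $S$, $A$ and the sets $\Delta_P$, $P\in S\cup A$, to those of $Y$, and multiplies the orientation by $\e$;
\item[b)] $g$ takes $F^\circ$, the marked points and $\sim$ to those of $Y$;
\item[c)] $u_Yg=hu$ and $g\mu=\mu_Y^{\e}g$ on $F^\circ$;
\item[d)] $g\mu$ is isotopic to $\mu_Y^{\e}g$ rel $F^\circ$ and the marked points.
\end{itemize}
\end{definition}

The sign accounts for complex conjugation. Theorem \ref{invariance}, applied to the identity map, will show that the isomorphism class does not depend on the choices made above.

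\subsection{A model for the strict transform}

For $P\in S_0$, let $\widehat F_P$ be the union of $F_P/\!\sim$ with the mapping cylinder of $u:\partial F_P\to\partial\Delta_P$. The map $\mu$ acts on it.

\begin{proposition}\label{model}
A neighborhood of $L$ in $X'$ is homeomorphic, rel $L$, to the mapping cylinder of $c:M/\!\sim\,\to L$. Its part $U_P$ over $T_P$ is the mapping torus of the cone of $\mu$ on ${\rm Cone}(\widehat F_P)$. The vertices of the cones form the circle $\sigma_P$.
\end{proposition}
\begin{proof}
We work first with the unmodified map $c$. In suitable parameters, each branch of $D$ maps to a branch of $\Gamma$ by $x\mapsto x^j$. Choose a collar $M\times[0,1]\subset Z^+$ whose lines over $K$ are the rays of $D$, parametrized by the modulus of the parameter of $\Gamma$. The proper surjection $Z^+\to X'$ is a quotient map. On the collar it identifies $\sim$ at every level and collapses the level zero by $c$. This gives the first assertion.

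On a horizontal component, near a node over $P$, the map $p$ is $\tau=y^j$. Therefore $F_P=u^{-1}(P)\cup(\partial F_P\times[0,1])$, where the collar coordinate is $|\tau|$, and on the collar $u$ is radial and $\mu$ is a product. Let $\rho$ be the height in the mapping cylinder. Simultaneous scaling of $|\tau|$ and $\rho$ exhibits the mapping cylinder of $F_P/\!\sim\,\to\Delta_P$ as a cone. Its base is $\{\max(|\tau|,\rho)=1\}=\widehat F_P$, and the scaling commutes with $\mu$.

This description of $U_P$ involves only $u|_{\partial F_P}$ and the isotopy class of $\mu$ rel $\partial F_P$. So it is not affected by the modification at the ordinary points.
\end{proof}

\begin{lemma}\label{intrinsic}
A point of $L$ lies outside $\Sigma$ if and only if, near this point, $(X',L)$ is homeomorphic to finitely many half-spaces of $\R^4$ glued along their common boundary.
\end{lemma}
\begin{proof}
Over $L\setminus\Sigma$ the map $c$ is a covering, so the condition holds. Suppose that it holds at a point of $\sigma_P$, where $X'$ is locally $\R\times{\rm Cone}(\widehat F_P)$. Since $L$ and $X'\setminus L$ are manifolds there, $C$ has one branch at $P$ and $F_P$ has no marked points.

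The complements of $L$ in the conical neighborhoods of the point are homotopy equivalent to $F_P$, and their inclusions are homotopy equivalences. Comparing with the half-spaces, we find that the components of $F_P$ are simply connected, hence discs. Their number is the number of half-spaces, which is the degree of $u$ at nearby points. So each disc has degree one, and $P$ is ordinary.
\end{proof}

The points of $\widetilde L=c^{-1}(L\setminus\Sigma)$ over $y\in L\setminus\Sigma$ correspond to the local components of $X'\setminus L$ at $y$. It follows that a blow-spherical homeomorphism $\Phi$ takes $\Sigma$ to $\Sigma_Y$ and induces an isomorphism of coverings $\widetilde L\to\widetilde L_Y$. This isomorphism and $\Phi|_{X'\setminus L}$ together form a homeomorphism $\widetilde\Phi$ of the spaces in which the half-spaces are separated.

\subsection{Finite form of the tangent monodromy}\label{sub:finite}

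Let $N$ be a common multiple of the $m_v$. Then $\mu^N$ is the identity on each $F\cap M_v$. The surface $F$ meets a node collar in $\gcd(a,b)$ annuli, with cores of class $(-b,a)/\gcd(a,b)$. Across the collar the velocity of $\Psi$ changes by $(-1/a,1/b)$. So on each of these annuli $\mu^N$ is the $N\omega$-th power of a Dehn twist, where $\omega=1/{\rm lcm}(a,b)$ is the \emph{weight} of the annulus. All these twists have the same sign, which we call positive.

Discard the annuli whose cores bound a disc in $F_P$ with at most one marked point. On each maximal such disc, replace $\mu$ by the cone of its boundary values. Then merge the annuli that are parallel in the punctured surface $F_P$, adding their weights. Let $F^\flat$ be the closure of the complement in $F$ of the remaining annuli. The map $\mu$ is periodic on $F^\flat$.

\begin{definition}
The {\bf skeleton} of $X$ is obtained from the tangent monodromy by replacing $F$ with $F^\flat$, and recording which boundary circles are joined by an annulus, and with what weight. An isomorphism of skeleta satisfies a), b) and c) of Definition \ref{def:main}, multiplies the orientation of $F^\flat$ by $\e$, preserves the pairing and the weights, and satisfies $g\mu=\mu_Y^\e g$ on all of $F^\flat$.
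\end{definition}

Thus a skeleton is made of a finite covering, a periodic map, finite sets and finitely many rational numbers.

\begin{proposition}\label{skeleton}
Two tangent monodromies are isomorphic if and only if their skeleta are isomorphic.
\end{proposition}
\begin{proof}
Let $(\e,h,g)$ be an isomorphism of tangent monodromies. The annuli and their weights are determined by $\mu^N$. So, after an isotopy rel $F^\circ$, $g$ matches the annuli and their weights. The other pieces of $F_P$ are collars or discs attached to $F^\circ$, and surfaces of negative Euler characteristic (once punctured) that are disjoint from $F^\circ$. On the former we replace $g$ by the product or cone extension. On the latter, the isotopic periodic maps $\mu$ and $g^{-1}\mu_Y^\e g$ are conjugate by a map isotopic to the identity. This gives an isomorphism of skeleta.

Conversely, take an isomorphism of skeleta and a cycle of annuli permuted by $\mu$. Extend $g$ to one annulus arbitrarily, and to the following ones by the rule $g\mu=\mu_Y^\e g$. On the last annulus, the two sides of this equation differ, up to isotopy rel boundary, by a power of a Dehn twist. A non-zero power would change the weight, so the power is zero.
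\end{proof}

\begin{example}
Let $X=\{xy=z^{k+1}\}$, with $k\geq2$. The minimal resolution is a chain of $k$ curves with $m_v=1$, and the two end curves are horizontal. The curve $C$ is a pair of lines, and their common point is special. The surface $F$ is an annulus, $u$ has degree one over each line, and the skeleton has a single weight, equal to $k-1$.
\end{example}

\section{Invariance of the tangent monodromy}\label{sec:inv}

\subsection{Reduction to equivariant maps}

\begin{lemma}\label{extension}
\
\begin{itemize}
\item[a)] An orientation-preserving homeomorphism of $\sigma_P$, $P\in S$, extends to an oriented homeomorphism of $(X',L)$ supported in $U_P$.
\item[b)] If $H_t$ is an isotopy of $L$ rel $\Sigma$ with $H_0={\rm id}$, then $H_1$ extends to an oriented homeomorphism of $(X',L)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Lift the homeomorphism to $s\mapsto s+\alpha(s)$ on $\R$, with $\alpha$ of period one. On the mapping torus $U_P$ use $(w,s)\mapsto(w,s+(1-r(w))\alpha(s))$, where $r\in[0,1]$ is the radius in the cone.

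b) Lift $H_t$ to an isotopy $\widetilde H_t$ of $\widetilde L$. Choose a continuous function $\beta:L\to[0,1]$ vanishing exactly on $\Sigma$. For $w\in\widetilde L$ and $s\in[0,1]$, let $[w,s]$ be the point of the mapping cylinder over $w$ at height $s\beta(c(w))$. Send $[w,s]$ to $[\widetilde H_{1-s}(w),s]$, and fix all other points. This map and its inverse are continuous outside $\Sigma$. If $c(w)\to y\in\Sigma$, then $H_t(c(w))\to y$ uniformly in $t$, and the heights tend to zero. The same holds for $H_t^{-1}$, so both maps are continuous on $\Sigma$.
\end{proof}

\begin{proposition}\label{standard}
If there is an oriented blow-spherical homeomorphism from $X$ to $Y$, then there is one whose boundary map $H:L\to L_Y$ is
$$
H(b,z)=(h(b),z^{\e})\qquad\mbox{for } b\notin\textstyle\bigcup_{P\in A}{\rm int}\,\Delta_P .
$$
Here $\e$ and $h$ satisfy a) of Definition \ref{def:main}, and $h$ is $\tau\mapsto\tau$ or $\tau\mapsto\bar\tau$ on each disc at a special point.
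\end{proposition}
\begin{proof}
By Lemma \ref{intrinsic}, $H(\Sigma)=\Sigma_Y$. Let $\bar L$ be the pull-back of $L$ to the normalization of $C$. Its points over $y\in\Sigma$ correspond to the local components of $L\setminus\Sigma$ at $y$. Hence $H$ lifts to a homeomorphism $\bar L\to\bar L_Y$, which preserves the orientation.

By Lemma \ref{extension} a), we may assume that $\theta_YH=\theta^{\pm1}$ on each special circle. By part b), we are then free to change $H$ by isotopies rel $\Sigma$, and we can do so on one component of $\bar L$ at a time.

Fix such a component. It is a circle bundle of Euler number $-d$ over the normalization of a component of $C$ of degree $d$. Let $B$ be this normalization with the open discs at the special points removed. In Steps 1 and 2 we assume that $\partial B\neq\emptyset$.

\smallskip
\noindent{\bf Step 1: the special tubes.} Tubular neighborhoods of knots in $3$-manifolds are unique, also in the topological category (see \cite{M}). So we may assume that on each solid torus around a special circle
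\begin{equation}\label{tube}
H(\tau,z)=(\tau^*z^j,z^{\pm1}),\qquad\tau^*\in\{\tau,\bar\tau\},\quad j\in\Z .
\end{equation}
We claim that $j=0$. The complement of these tubes is $B\times\Sp^1$. If $\chi(B)<0$, the fiber generates the center of its fundamental group. A boundary curve of $B$ has no non-trivial central power, so $j=0$.

Otherwise $B$ is a disc or an annulus. Then our component of $\bar L$ is a lens space whose first homology has order $d$, so its image has the same degree $d$. In both spaces two distinct fibers have linking number $1/d$. Since $H$ preserves the orientation, it preserves the linking number of the core with a parallel curve. Thus $1/d\pm j=1/d$, and $j=0$.

\smallskip
\noindent{\bf Step 2: equivariance.} Trivialize the bundles over $B$ and over the corresponding surface $B_Y$, with fiber coordinate $\zeta$. The fiber has infinite order in $H_1(B\times\Sp^1)$. Hence the sign in (\ref{tube}) has the same value $\e$ on all the boundary tori.

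Write $H(b,1)=(h_0(b),\gamma_0(b))$. Since $H$ preserves the subgroup generated by the fiber, $h_0$ is a homotopy equivalence. By Lemma \ref{nielsen}, it is homotopic rel $\partial B$ to a homeomorphism $h$. Put $H^*(b,\zeta)=(h(b),\gamma_0(b)\zeta^\e)$.

The maps $H$ and $H^*$ agree on $\partial B\times\Sp^1$, and they are homotopic rel this set on its union with $B\times\{1\}$. The remaining cells of $B\times\Sp^1$ can be taken of dimension at least two, and $B_Y\times\Sp^1$ is aspherical. So $H$ and $H^*$ are homotopic rel boundary, and by Lemma \ref{wald} they are isotopic rel boundary. We may therefore assume that
\begin{equation}\label{equiv}
H(\lambda y)=\lambda^\e H(y),\qquad\lambda\in\Sp^1 .
\end{equation}

\smallskip
\noindent{\bf Step 3: components without special points.} If $\partial B=\emptyset$, our component is a connected component of $L$. If $B$ has positive genus, Lemma \ref{wald} b) makes $H$ fiber-preserving. Since ${\rm Homeo}(\Sp^1)$ deformation retracts onto $O(2)$, a further isotopy gives (\ref{equiv}).

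If $B$ is a sphere, the component and its image are lens spaces with the same cyclic fundamental group $\Z/d$. A covering of such a space is determined by the degrees of its components, and these degrees agree for $\widetilde L$ and $\widetilde L_Y$. So any isomorphism of the two oriented circle bundles lifts to the coverings. Over this component we replace $\Phi$ by the induced map of mapping cylinders.

\smallskip
Now (\ref{equiv}) holds everywhere, and $H$ covers a homeomorphism $h:C\to C_Y$. Components of $C$ that meet share a special circle, so $\e$ is locally constant on $C$. As $H$ preserves the orientation, $h$ multiplies it by $\e$, and corresponding components have the same Euler number. In particular they contain the same number $d\geq1$ of points of $A$ and of $A_Y$.

\smallskip
\noindent{\bf Step 4: the linear form.} An isotopy of $B$ rel $\partial B$ lifts to an equivariant isotopy. So we may assume that $h$ takes $A$ and its discs to those of $Y$. Outside these discs,
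$$
H(b,z)=(h(b),\gamma(b)z^\e),
$$
and $\gamma=1$ on the discs at the special points. For $P\in A$, the meridian of $T_P$ has degree one in both $\tau$ and $z$. Since $H$ preserves meridians, $\gamma$ has degree zero on $\partial\Delta_P$. Hence it extends to $B$ and defines a class
$$
[\gamma]\in H^1(B,\partial B;\Z)\cong H_1(B;\Z).
$$

To remove this class, take $P\in A\cap B$ and an annulus $R\subset{\rm int}\,B$ whose interior contains $\Delta_P$ and which avoids the other discs. Let $e_t$ be an isotopy supported in $R$ that carries $\Delta_P$ once around $R$. Lift it as $(b,\zeta)\mapsto(e_t(b),\zeta)$ in a trivialization over $R$. We have $z=\kappa(b)\zeta$, where $\kappa$ has degree one around $P$. So the lift of $e_1$ multiplies $z$ by $\kappa(e_1(b))/\kappa(b)$.

If $\alpha$ is an arc crossing $R$ and avoiding $\Delta_P$, the loop $e_1(\alpha)\alpha^{-1}$ is contractible in $R$ and winds once around $P$. Thus this factor has degree $\pm1$ along $\alpha$. Composing $H$ with the lift of $e_1^{\pm1}$ therefore changes $[\gamma]$ by either sign of the class of the core of $R$.

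Such cores generate $H_1(B;\Z)$, so we can make $[\gamma]=0$. Then $\gamma=e^{i\psi}$ for a continuous real function $\psi$ on $B$ vanishing on $\partial B$. Rotating the fibers by $e^{-it\psi}$, $0\leq t\leq1$, makes $\gamma=1$.
\end{proof}

\subsection{The pieces over the special points}

\begin{theorem}\label{invariance}
If there is an oriented blow-spherical homeomorphism from $X$ to $Y$, then their tangent monodromies are isomorphic.
\end{theorem}
\begin{proof}
Take $\Phi$ as in Proposition \ref{standard}. Over $C^\circ$, the induced isomorphism $\widetilde H:\widetilde L\to\widetilde L_Y$ takes $\theta c$ to its $\e$-th power. It also conjugates $\Psi_t$ to the flow of $Y$ at time $\e t$, because both flows lift the Hopf flow. So its restriction $g:F^\circ\to F_Y^\circ$ satisfies c) of Definition \ref{def:main}. It remains to extend $g$ over $F_P$ for each $P\in S$. Put $Q=h(P)$.

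Remove $\sigma_P$ from $U_P$ and separate the half-spaces along $L$. By Proposition \ref{model}, the result is $V\times(0,1]$, where $V$ is $W_P/\!\sim$ with a boundary collar added, and the second coordinate is the radius in the cone. We absorb this collar into the product collar of $W_P$. Define $V_Y$ in the same way at $Q$. Since $H$ is radial on $T_P$, we have
$$
\widetilde\Phi(w,r)=(\widetilde H(w),r)\qquad\mbox{for } w\in\partial V .
$$
Fix a small $r>0$ and write $\widetilde\Phi(w,r)=(k(w),r'(w))$ for $w\in V$. Define $k':V_Y\to V$ in the same way from $\Phi^{-1}$.

The maps $k$ and $k'$ preserve both the non-manifold points and their complement. Hence they restrict to proper maps between the mapping tori of the punctured surfaces $F_P\setminus K$ and $F_{Y,Q}\setminus K_Y$. The first coordinate of
$$
\widetilde\Phi^{-1}\big(k(w),(1-t)r+t\,r'(w)\big),\qquad0\leq t\leq1,
$$
is a homotopy from $k'k$ to the identity on the first of these mapping tori. There is a similar homotopy for $kk'$. So $k$ restricts to a homotopy equivalence between them.

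The projection $\theta$ of the mapping torus $U_P$ is continuous along $\sigma_P$, and $\theta_Y\Phi=\theta^\e$ there. So for small $r$ we have $\theta_Yk=e^{2\pi i\delta}\theta^\e$, with $|\delta|<1/4$ and $\delta=0$ on $\partial V$. We apply Lemma \ref{torus}, after reversing the flow and the projection of $V_Y$ if $\e=-1$. It gives a homeomorphism $g$ of the punctured surfaces that extends the given one on the boundary, with $g\mu$ isotopic to $\mu_Y^\e g$ rel boundary. The homeomorphism and the isotopy extend over the punctures.

Finally, $g$ acts on the punctures in the same way as the map $k_1$ of Lemma \ref{torus}, and $k_1$ extends continuously to $F_P/\!\sim$. So $g$ takes equivalent marked points to equivalent ones, and induces a surjection on the equivalence classes. By symmetry the two numbers of classes are equal. Thus $g$ takes $\sim$ exactly to the relation of $Y$.
\end{proof}

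\subsection{Orientation in the normal case}

\begin{proposition}\label{orientation}
If two normal surfaces are blow-spherical homeomorphic, then there is an oriented blow-spherical homeomorphism between them.
\end{proposition}
\begin{proof}
Here $M$ and $C$ are connected and there are no marked points. Suppose that $\Phi$ reverses the orientation. A fiber-preserving homeomorphism between circle bundles of negative Euler number preserves the orientation. The proof of Proposition \ref{standard} produces such a map, without using the orientation, when $\chi(B)<0$ and when $B$ is a torus. So every $B$ is a sphere, a disc or an annulus. If $S=\emptyset$, Step 3 of that proof gives an oriented blow-spherical homeomorphism. We assume that $S\neq\emptyset$ and derive a contradiction.

Let $P\in S$, let $\sigma_Q=H(\sigma_P)$, and put $H$ in the form (\ref{tube}), with sign $\e$. Now $H$ reverses linking numbers. So it takes the Hopf flow, with time multiplied by $\e$, to a linear flow whose orbits have linking number $-1/d$ with the core. These orbits have the class
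$$
{\rm fiber}-\tfrac2d\,{\rm meridian}.
$$
Add a collar to $W_{Y,Q}$ on which the flow passes linearly from the lift of this flow, on the outside, to the flow of $Y$, on the inside. Going inwards, the velocity changes by a positive multiple of the lifted meridian. The same is true in a node collar when one leaves a horizontal component. Hence the modified monodromy $\widetilde\mu_Y$ still has a power that is a product of positive twists along disjoint curves.

The proof of Theorem \ref{invariance} now gives a homeomorphism $g$ on $F_P$ with $g\mu$ isotopic to $\widetilde\mu_Y^\e g$ rel boundary. This time $g$ multiplies the orientation by $-\e$. So a power of $\mu|_{F_P}$ is a product of negative twists along disjoint curves. By Subsection \ref{sub:finite}, it is also a product of positive twists along disjoint curves, among which there is one parallel to each boundary circle. This is possible only if all the components of $F_P$ are discs.

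Thus, for every $P\in S$, the components of $W_P$ are solid tori. Their complement in $M$ is connected, so $C$ is irreducible. This complement covers $B\times\Sp^1$, so it is a solid torus or a thickened torus. Hence $\pi_1(M)$ is cyclic, and $X$ is smooth or a cyclic quotient singularity \cite{Br,N}. Then its maximal ideal cycle is reduced and its blow-up is normal \cite{Ar,T}. So the only horizontal component maps homeomorphically onto $C$, and $u$ has degree one. Every point of $S_0$ is therefore ordinary, a contradiction.
\end{proof}

\begin{corollary}\label{invariants}
Let $X$ and $Y$ be equivalent by an oriented blow-spherical homeomorphism, or let them be normal and blow-spherical homeomorphic.
\begin{itemize}
\item[a)] The Milnor fibrations of generic linear forms on their normalizations are topologically equivalent, up to complex conjugation over each connected component of $C$.
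\item[b)] If their singularities are isolated, they have the same local Euler obstruction, and their generic polar curves have the same multiplicity.
\end{itemize}
\end{corollary}
\begin{proof}
Part a) is contained in Theorem \ref{invariance} and Proposition \ref{orientation}. For an isolated singularity the Euler obstruction is $\chi(F)$ \cite{BLS}. It is also the multiplicity of $X$ minus that of the generic polar curve \cite{LT}. The multiplicity of $X$ is the sum, over $P\in A$, of the degree of $u$ over $\partial\Delta_P$. All these numbers are determined by the tangent monodromy.
\end{proof}

\section{Classification of complex analytic surfaces}\label{sec:class}

\begin{theorem}\label{main}
For two surfaces $X$ and $Y$ the following are equivalent:
\begin{itemize}
\item[1)] there is an oriented blow-spherical homeomorphism from $X$ to $Y$;
\item[2)] their tangent monodromies are isomorphic;
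\item[3)] their skeleta are isomorphic.
\end{itemize}
If $X$ and $Y$ are normal, these conditions hold if and only if $X$ and $Y$ are blow-spherical homeomorphic.
\end{theorem}
\begin{proof}
By Theorem \ref{invariance} and Propositions \ref{skeleton} and \ref{orientation}, it remains to prove that 2) implies 1). Let $(\e,h,g)$ be an isomorphism. Over $C^\circ$ define $H(b,z)=(h(b),z^\e)$. The mapping torus of $\mu|_{F^\circ}$ is the part of $\widetilde L$ over $C^\circ$. By condition c), $g$ induces an isomorphism of coverings over $H$.

Let $P\in A$. On $\partial T_P$, the map $H$ multiplies the degrees in $\tau$ and in $z$ by $\e$. So it preserves the meridian up to sign, and it extends over $T_P$. The isomorphism of coverings extends too, because $\pi_1(\partial T_P)\to\pi_1(T_P)$ is onto. We obtain a homeomorphism of the mapping cylinders outside the sets $U_P$, $P\in S$.

Let $P\in S$. The map $g|_{F_P}$ and the isotopy in condition d) define a fiber-preserving homeomorphism of the mapping tori $W_P\to W_{Y,h(P)}$. It respects $\sim$ and agrees on the boundary with the map already constructed. Together they give a fiber-preserving homeomorphism between the mapping tori of $\widehat F_P$ and $\widehat F_{Y,h(P)}$. By Proposition \ref{model}, its fiberwise cone is a homeomorphism $U_P\to U_{Y,h(P)}$, and it takes $T_P$ to $T_{Y,h(P)}$.

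We have built a homeomorphism between neighborhoods of $L$ and $L_Y$ that takes $L$ to $L_Y$. It is oriented, since the orientations of the base and of the circle are both multiplied by $\e$. Collapsing $L$ and $L_Y$ to points gives the required blow-spherical homeomorphism.
\end{proof}

This construction works equally well with $S_0$ in place of $S$. We use this below.

\subsection{Surfaces whose link is a rational homology sphere}

\begin{corollary}\label{qhs}
Let $X$ and $Y$ be surfaces homeomorphic to their normalizations, whose links are rational homology spheres. Take good resolutions on which the maximal ideals are invertible. Suppose that there are orientation-preserving homeomorphisms $e:E\to E_Y$ and $h:C\to C_Y$ with $p_Ye=hp$, and that $e$ preserves the self-intersections and the multiplicities $m_v$. Then there is an oriented blow-spherical homeomorphism from $X$ to $Y$.
\end{corollary}
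\begin{proof}
For a horizontal $E_v$ we have
$$
-E_v\cdot\textstyle\sum_w m_wE_w=\deg(p|_{E_v})\deg p(E_v),
$$
so $h$ preserves the degrees of the components. Choose sets $S_0$ that correspond under $h$, and make the corresponding blow-ups. Change $h$ by an isotopy rel $S_0$, lifted to the horizontal components, so that $h(A)=A_Y$ and $h$ is $\tau\mapsto\tau$ on all the discs. On the contracted components, choose $e$ linear near the nodes. Since the self-intersections agree, plumbing gives a homeomorphism $G:M\to M_Y$ over $e$ that is equivariant on each $M_v$.

Outside the solid tori over $A$, consider the ratio $\theta_Yc_YG/(\theta c)$. It has degree zero on their meridians, so it extends to $M$. As $H^1(M;\Z)=0$, it equals $e^{2\pi i\delta}$ for a continuous real function $\delta$. On each $M_v$ the ratio is invariant under the circle action, so $\delta$ is invariant too.

Let $k(w)$ be the image of $G(w)$ under the flow of $Y$ at time $-\delta(w)$. Then $\theta_Yc_Yk=\theta c$. On the horizontal pieces, $k$ is a homeomorphism over $h$ that commutes with the flows. On each $W_P$ it is homotopic to $G$, hence a homotopy equivalence. Lemma \ref{torus} now gives a homeomorphism $g$ as in Definition \ref{def:main}, with $S_0$ in place of $S$.
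\end{proof}

\begin{corollary}
Two rational surface singularities are blow-spherical homeomorphic if and only if they have the same minimal resolution graph, that is, if and only if their oriented links are homeomorphic.
\end{corollary}
\begin{proof}
The graph and the oriented link determine each other \cite{N}. By Theorem \ref{main} and its proof, equivalent normal germs have homeomorphic oriented links.

Conversely, on the minimal resolution of a rational singularity, $E$ is a tree of smooth rational curves, and the maximal ideal is the ideal of the fundamental cycle \cite{Ar}. The blow-up of the maximal ideal is normal, and it is obtained by contracting the components orthogonal to this cycle \cite{T}. So the graph determines the numbers $m_v$ and the topological type of $p:E\to C$. Corollary \ref{qhs} applies.
\end{proof}

The next example shows that the covering $u$ cannot be left out of the invariant.

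\begin{example}
Let $R=f_1/f_2$ be a rational function of degree $k$, where $f_1,f_2$ are coprime binary forms. Let $X_R$ be the image of $\C^2$ under the map whose coordinates are $f_1$, $f_2$ and all the monomials of degrees $k+1$ and $k+2$. This map is injective. One blow-up of $\C^2$ gives $E=\PP^1$, with multiplicity $k$ and $p=R$. So all the $X_R$ are homeomorphic to $\C^2$, have a plane as tangent cone, and have multiplicity $k^2$.

The covering $F^\circ/\mu\to C^\circ$ is a restriction of $R$. By Theorem \ref{main} and Corollary \ref{qhs}, there is an oriented blow-spherical homeomorphism from $X_R$ to $X_{R'}$ if and only if $R$ and $R'$ are topologically equivalent as branched coverings of the sphere.
\end{example}

\subsection{Finiteness}

\begin{corollary}
The normal surfaces whose link is homeomorphic to a given $3$-manifold fall into finitely many blow-spherical types.
\end{corollary}
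\begin{proof}
Consider the minimal good resolution that factors through the blow-up of the maximal ideal and the Nash transform. By \cite{BFNP}, for a given link there are only finitely many possibilities for its weighted graph, together with the intersection numbers of the $E_v$ with the strict transform of a generic hyperplane section. These data determine the $m_v$.

They bound the degree of $C$, and hence the number of its singular points. By the Riemann--Hurwitz formula, they also bound the number of critical values of $p$. So $S_0$ can be chosen of bounded size, and only finitely many weighted graphs occur in Subsection \ref{sub:con}. Therefore the topological types of $C$ and $F^\flat$, the degrees of $u$, the order of $\mu|_{F^\flat}$ and the weights all range over finite sets.

A compact surface has finitely many coverings of bounded degree, each with finitely many deck transformations. It also has finitely many conjugacy classes of periodic maps of bounded order. Hence there are finitely many skeleta, and Theorem \ref{main} finishes the proof.
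\end{proof}

\end{document}
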